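\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rk}{\mathrm{rk}}

\title{Approximate Total Variation Distance for \\ Perfect Matchings and Matroid Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a fully polynomial randomized approximation scheme for the total variation distance between the distributions on bipartite perfect matchings defined by two arbitrary nonnegative matrices, and for the distance between two weightings of the bases of any matroid. The error is relative, even when the distance is exponentially small. Earlier schemes for graphical models rely on exact inference, or on conditions such as bounded marginals that tie the distance to the parameters. Our algorithms instead sample directly from the rare configurations on which the likelihood ratio departs from its median.
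\end{abstract}

\section{Introduction}
\label{sec:intro}

A nonnegative $n \times n$ matrix defines a distribution on the perfect matchings of $K_{n,n}$ whose normalizing constant is the permanent. A nonnegative weighting of a matroid likewise defines a distribution on its bases. Both can be sampled and approximately counted in polynomial time~\cite{JSV04,ALOV19}, although exact counting is \#P-hard~\cite{V79}. We ask whether two such distributions can also be \emph{compared} in polynomial time, by approximating their total variation (TV) distance to relative error.

Computing the TV distance exactly is \#P-hard already for product distributions~\cite{BGM+23}, which are a special case of both models. Approximation schemes are known for product distributions~\cite{FGJW23,FLL24}, for Bayesian networks that allow exact inference~\cite{BGM+24}, and for mixtures of products and structured probabilistic circuits~\cite{FFYZ26,BCFM26}. Probabilities can be computed exactly in all of these. The closest work to ours is that of Feng, Liu and Yang~\cite{FLY25}, who treat hardcore and Ising models using only sampling and approximate counting. Their general reduction needs a constant lower bound on all nonzero conditional marginals. They remove this assumption for the hardcore model in the uniqueness regime, and raise the problem of handling more general models. To our knowledge, no polynomial-time relative approximation was known for perfect matchings or for general matroids.

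The obstacle is that sampling and counting give only an inverse polynomial \emph{additive} error~\cite{BGMV20,FLY25}, while the distance may be exponentially small. The reduction of~\cite{FLY25} handles small distances by showing that they force the two parameter vectors to be close. For matchings this fails in two ways. Rescaling rows and columns changes the matrix arbitrarily without changing the distribution. Also, the distance can be carried entirely by matchings that a sampler never produces. For instance, the chain of $k$ hexagons in~\cite{JSV04} has one perfect matching, and $2^k$ matchings that miss only its two ends. Join the ends by an edge: doubling the weight of this edge moves the distribution by $\Theta(2^{-k})$. We show that neither phenomenon prevents a relative approximation.

\begin{theorem}
\label{thm:main}
There is a randomized algorithm that takes two nonnegative rational $n \times n$ matrices $a,b$ with positive permanents, and $0<\eps<1$. It runs in time polynomial in the input length and $1/\eps$, and with probability at least $2/3$ outputs a number within a factor $1\pm\eps$ of $\dtv(\mu_a,\mu_b)$. Here $\mu_a(M) \propto \prod_{e\in M}a_e$ and $\mu_b(M) \propto \prod_{e\in M}b_e$ are distributions on the perfect matchings of $K_{n,n}$.
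\end{theorem}

\begin{theorem}
\label{thm:matroid}
The same holds for the distributions $\mu_a,\mu_b$ on the bases of any matroid given by an independence oracle, where $a,b$ are nonnegative rational weights on the elements and each gives some basis positive weight.
\end{theorem}

Zero weights are allowed, so \cref{thm:main} covers the uniform distributions on the perfect matchings of two different bipartite graphs with the same sides. Its proof reweights the Markov chain of Jerrum, Sinclair and Vigoda, so that matchings with an unusual likelihood ratio receive a polynomial share of the stationary mass. The main work is to show that the reweighted chain still mixes. We have not optimized the running times. Our proof uses bipartiteness in \cref{lem:recombine}, and we leave the case of general graphs open.

\section{Preliminaries}
\label{sec:prelims}

Throughout, $\cF$ is a family of $r$-element subsets of a ground set $E$: either the perfect matchings of $K_{n,n}$, or the bases of a rank-$r$ matroid. We assume $n \ge 2$ in the first case, and $r\ge1$ and $|E|\ge2$ in the second, as the other cases are trivial. For weights $a$ and a multiset $M$ of elements, let $a(M)=\prod_{e\in M}a_e$. We write $Z_a=\sum_{M\in\cF}a(M)$ and $\mu_a(M)=a(M)/Z_a$. With $x_+=\max(x,0)$,
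\[
\dtv(\mu,\nu)=\frac12\sum_M|\mu(M)-\nu(M)|=\sum_M(\mu(M)-\nu(M))_+.
\]

We use the known sampling and counting algorithms as black boxes.

\begin{lemma}[\cite{JSV04} for matchings, \cite{ALOV19} for matroids]
\label{lem:oracle}
Let $a$ be nonnegative rational weights with $Z_a>0$. In time polynomial in the input length, $1/\gamma$ and $\log(1/\delta)$, one can estimate $Z_a$ within a factor $1\pm\gamma$ with probability $1-\delta$, and sample from a distribution within TV distance $\delta$ of $\mu_a$.
\end{lemma}

We say ``with high probability'' when the failure probability can be made $\delta$ at a cost of $\poly\log(1/\delta)$ in the running time. We make polynomially many randomized calls, so by a union bound we may assume that all of them succeed and that all samples are exact.

We need two more facts about matroids. The \emph{down-up walk} deletes a uniformly random element of the current basis, and completes the result to a basis $B'$ chosen with probability proportional to $a(B')$.

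\begin{lemma}
\label{lem:matroidfacts}
Let $a$ be positive weights on a rank-$r$ matroid.
\begin{enumerate}
\item \emph{\cite{ALOV19}} The down-up walk is reversible for $\mu_a$ and has spectral gap at least $1/r$. In particular, if $B\sim\mu_a$ and $B'$ is the next state, then $\Pr[B\in\mathcal A,\,B'\notin\mathcal A]\ge\mu_a(\mathcal A)(1-\mu_a(\mathcal A))/r$ for every set $\mathcal A$ of bases.
\item \emph{\cite{AOV18,BH20}} For $A\subseteq E$, the sequence $p_j=\Pr_{B\sim\mu_a}[|B\cap A|=j]$ satisfies $p_j^2\ge p_{j-1}p_{j+1}$. It is positive exactly for $r-\rk(E\setminus A)\le j\le\rk(A)$.
\end{enumerate}
\end{lemma}

A \emph{labeling} gives each element a real number $\ell_e$, and we let $\ell(M)=\sum_{e\in M}\ell_e$. We measure differences of labels by
\[
\rho(t)=1-e^{-|t|}.
\]
This function is even, increasing in $|t|$, at most $1$, and subadditive: $\rho(s+t)\le\rho(s)+\rho(t)$. All labels and centers used by the algorithms are logarithms of positive rationals. We store them as those rationals, so $\rho$ is evaluated exactly.

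\section{Overview}
\label{sec:overview}

Suppose for now that $a$ and $b$ are positive. Put $\ell_e=\log(b_e/a_e)$ and $z^*=\log(Z_b/Z_a)$. Then $\mu_b(M)/\mu_a(M)=e^{\ell(M)-z^*}$, and
\begin{equation}
d:=\dtv(\mu_a,\mu_b)=\E_{M\sim\mu_a}\big(1-e^{\ell(M)-z^*}\big)_+ .
\label{eq:tv}
\end{equation}
To use this formula we need both $z^*$ and the expectation to additive error about $\eps d$. We obtain both by measuring labels from a median, which is easy to find, in place of $z^*$.

Call $c$ a \emph{center} of a real random variable $X$ if $\Pr[X\ge c]\ge1/4$ and $\Pr[X\le c]\ge1/4$. The median of logarithmically many samples is a center with high probability, even with $1/3$ in place of $1/4$. The first observation is that a center is nearly the best point to measure from.

\begin{lemma}
\label{lem:center}
If $c$ is a center of $X$, then $\E\rho(X-c)\le5\E\rho(X-z)$ for every real $z$.
\end{lemma}

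\begin{proof}
With probability at least $1/4$ the point $c$ lies weakly between $z$ and $X$. So $\rho(c-z)\le4\E\rho(X-z)$. Now use $\rho(X-c)\le\rho(X-z)+\rho(z-c)$.
\end{proof}

\begin{lemma}
\label{lem:small}
Let $\mu$ be $\mu_a$ or $\mu_b$, and let $c$ be a center of $\ell(M)$ for $M\sim\mu$. Then $\E_\mu\rho(\ell(M)-c)\le10d$.
\end{lemma}

\begin{proof}
We have $\rho(\ell(M)-z^*)=|\mu_a(M)-\mu_b(M)|/\max(\mu_a(M),\mu_b(M))$. Hence $\E_\mu\rho(\ell(M)-z^*)\le2d$, and \cref{lem:center} applies.
\end{proof}

So it is enough to estimate expectations up to a small fraction of the mean deviation from a center. This leads to the following definition.

\begin{definition}
\label{def:estimator}
A \emph{deviation estimator} for $\cF$ is an algorithm with the following input:
\begin{itemize}
\item positive weights $a$, a labeling $\ell$, and a center $c$ of $\ell(M)$ for $M\sim\mu_a$;
\item a polynomial-time computable function $\phi:\cF\to\mathbb Q$ with $|\phi(M)|\le\rho(\ell(M)-c)$;
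\item numbers $\gamma,\eta\in(0,1)$, where $\eta$ is a power of two.
\end{itemize}
With high probability it returns $\E_{\mu_a}\phi$ up to additive error $\gamma(R+\eta)$, where $R=\E_{\mu_a}\rho(\ell(M)-c)$. Its running time is polynomial in the input length, $1/\gamma$ and $\log(1/\eta)$.
\end{definition}

Plain sampling does not give such an estimator, since most of $R$ may come from an event of exponentially small probability. As in umbrella sampling~\cite{TV77}, we would like to sample $M$ with probability proportional to $\mu_a(M)(1+\rho(\ell(M)-c)/R)$ instead. A local Markov chain reaches the rare perfect matchings only through near-perfect ones, so these need extra weight as well. We give each pair of unmatched vertices its own center and its own scale, and prove that the scales are compatible. This is done in \cref{sec:matchings}. The matroid case is simpler and appears in \cref{sec:matroids}. \cref{sec:algorithm} turns the two estimators into algorithms for the TV distance.

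\section{Estimating Deviations of Perfect Matchings}
\label{sec:matchings}

Fix positive weights $a$ and a labeling $\ell$ on $K_{n,n}$. The letters $u,x$ denote left vertices, and $v,y$ denote right vertices. A \emph{pattern} $S$ is either $\emptyset$ or a pair $(u,v)$. Let $\Omega_S$ be the set of matchings whose unmatched vertices, or \emph{holes}, are those of $S$, and let $\Omega=\bigcup_S\Omega_S$. Write $Z_S=\sum_{M\in\Omega_S}a(M)$, and $\mu_S(M)=a(M)/Z_S$ for $M\in\Omega_S$.

For every pattern fix a center $c_S$ of $\ell(M)$ for $M\sim\mu_S$, with $c_\emptyset=c$. Given a threshold $\tau\in(0,1]$, define for $M\in\Omega_S$
\[
h(M)=\rho(\ell(M)-c_S),\qquad R_S=\E_{\mu_S}h,\qquad T_S=R_S+R_\emptyset+\tau,
\]
and
\begin{equation}
w(M)=\mu_S(M)\left(1+\frac{h(M)}{T_S}\right).
\label{eq:w}
\end{equation}
Each $\Omega_S$ has total weight between $1$ and $2$. Omitting the second factor in \eqref{eq:w} gives the ideal weights of~\cite{JSV04}.

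We first compare the scales $T_S$ of different patterns. We then deduce that a Markov chain samples from $w$, and finally show how to learn the scales by lowering $\tau$ gradually.

\subsection{Comparing Hole Patterns}

We add matchings as multisets of edges. A \emph{splitting} of a pattern $S$ is a triple $(S_1,S_2,D)$ of two patterns and a set of edges with the following property. For $M\in\Omega_{S_1}$ and $M'\in\Omega_{S_2}$, the multigraph $M+M'+D$ has degree $1$ at the vertices of $S$ and degree $2$ at all other vertices. Note that this does not depend on the choice of $M$ and $M'$. We associate with a splitting the two numbers
\[
\kappa=\frac{Z_{S_1}Z_{S_2}\,a(D)}{Z_SZ_\emptyset},
\qquad
\Delta=c_{S_1}+c_{S_2}+\ell(D)-c_S-c_\emptyset .
\]
The case $g=1$ of the next lemma is a form of the inequalities of~\cite{JSV04,BSVV08}. We need the extra fact that the argument preserves the union of the matchings, and therefore its label.

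\begin{lemma}
\label{lem:recombine}
For every splitting $(S_1,S_2,D)$ of $S$ and every nonnegative function $g$ on multigraphs,
\[
\kappa\E_{M\sim\mu_{S_1},\,M'\sim\mu_{S_2}}g(M+M'+D)\ \le\ \E_{I\sim\mu_S,\,F\sim\mu_\emptyset}g(I+F),
\]
where the matchings are independent. In particular $\kappa\le1$.
\end{lemma}

\begin{proof}
Fix a multigraph $U$ of the form $M+M'+D$. Its components are doubled edges, some number $k$ of even cycles of length at least four, and, if $S=(u,v)$, one path from $u$ to $v$. This path has an odd number of edges, since $u$ and $v$ are on opposite sides. So exactly $2^k$ pairs $(I,F)\in\Omega_S\times\Omega_\emptyset$ have $I+F=U$. Indeed each cycle can be divided in two ways, and the path in one way, with its first and last edges in $F$.

On the other hand, at most $2^k$ pairs $(M,M')\in\Omega_{S_1}\times\Omega_{S_2}$ have $M+M'=U-D$. The multigraph $U-D$ has at most $k$ cycles of length at least four. Each of its paths can be divided in at most one way, because $S_1$ and $S_2$ determine which matching covers an endpoint.

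For all these pairs, $a(M)a(M')a(D)=a(U)=a(I)a(F)$. Multiply by $g(U)/(Z_SZ_\emptyset)$ and sum over $U$.
\end{proof}

The scales of $S_1$ and $S_2$ may be much larger than that of $S$, and the centers may fail to add up. The next lemma says that both happen only when $\kappa$ is correspondingly small.

\begin{lemma}
\label{lem:scales}
For every splitting $(S_1,S_2,D)$ of $S$,
\[
\kappa R_{S_2}\le5T_S,\qquad \kappa\,\rho(\Delta)\le11T_S,\qquad \kappa T_{S_1}\le6T_S .
\]
\end{lemma}

\begin{proof}
For independent $M\sim\mu_{S_1}$ and $M'\sim\mu_{S_2}$, let $X=\ell(M)-c_{S_1}$, $X'=\ell(M')-c_{S_2}$, and $G=\E\rho(X+X'+\Delta)$. \cref{lem:recombine} with $g(U)=\rho(\ell(U)-c_S-c_\emptyset)$, followed by subadditivity, gives
\[
\kappa G\le\E\rho\big(\ell(I)-c_S+\ell(F)-c_\emptyset\big)\le R_S+R_\emptyset\le T_S .
\]
Condition on $X'$ and apply \cref{lem:center} to $X$, which has $0$ as a center. Averaging over $X'$ gives $R_{S_1}\le5G$. In the same way $R_{S_2}\le5G$. By subadditivity, $\rho(\Delta)\le G+R_{S_1}+R_{S_2}\le11G$. This proves the first two bounds. For the third, $\kappa\le1$ gives $\kappa T_{S_1}\le\kappa R_{S_1}+R_\emptyset+\tau\le6T_S$.
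\end{proof}

Call a perfect matching $F$ \emph{typical} if $h(F)\le2R_\emptyset$, and let $\theta$ be $\mu_\emptyset$ conditioned on being typical. Markov's inequality gives $\theta\le2\mu_\emptyset$. We will route flow from every state to $\theta$, and bound its congestion with the following lemma.

\begin{lemma}
\label{lem:load}
Fix a splitting $(S_1,S_2,D)$ of $S$ and a matching $M\in\Omega_{S_1}$. Let $\mathcal P$ be a set of pairs $(I,F)\in\Omega_S\times\Omega_\emptyset$ with $F$ typical. Suppose that each pair satisfies $I+F=M+M'+D$ for some $M'\in\Omega_{S_2}$, and that different pairs have different $M'$. Then
\[
\sum_{(I,F)\in\mathcal P}w(I)\theta(F)\le38\,w(M).
\]
\end{lemma}

\begin{proof}
For each pair we have $\mu_S(I)\mu_\emptyset(F)=\kappa\,\mu_{S_1}(M)\mu_{S_2}(M')$ and
\[
\ell(I)-c_S=(\ell(M)-c_{S_1})+(\ell(M')-c_{S_2})+\Delta-(\ell(F)-c_\emptyset).
\]
Since $F$ is typical, it follows that $h(I)\le h(M)+h(M')+\rho(\Delta)+2R_\emptyset$. Summing over all $M'\in\Omega_{S_2}$ and applying \cref{lem:scales},
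\begin{align*}
\sum_{(I,F)\in\mathcal P}w(I)\theta(F)
&\le2\mu_{S_1}(M)\,\kappa\left(1+\frac{h(M)+R_{S_2}+\rho(\Delta)+2R_\emptyset}{T_S}\right)\\
&\le2\mu_{S_1}(M)\left(1+\frac{6h(M)}{T_{S_1}}+5+11+2\right)\le38\,w(M).\qedhere
\end{align*}
\end{proof}

\subsection{Sampling from the Reweighted Distribution}

We use the following moves from~\cite{JSV04}. Given $M\in\Omega$ and an edge $xy$:
\begin{itemize}
\item if $M$ is perfect and contains $xy$, \emph{delete} $xy$;
\item if $M$ has holes $(x,y)$, \emph{add} $xy$;
\item if $M$ has holes $(x,v)$ with $v\ne y$, \emph{slide}: add $xy$ and delete the edge of $M$ at $y$.
\end{itemize}
In all other cases $M$ is unchanged. Two distinct matchings are \emph{adjacent} if a move takes one to the other. This relation is symmetric, and exactly one edge $xy$ produces each direction of the move. For $f:\Omega\to\mathbb R$ let
\[
\cE(f)=\sum_{\{M,N\}\text{ adjacent}}\min(w(M),w(N))\,(f(M)-f(N))^2 .
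\]

We bound the variance by canonical paths~\cite{JSV04,S92}. From a near-perfect matching we switch only the augmenting path, as in the coupled flows of Chen, Vigoda and Yang~\cite{CVY26}. This keeps matchings with four holes out of the analysis.

\begin{lemma}
\label{lem:poincare}
For every $f:\Omega\to\mathbb R$, with $\bar f=\E_\theta f$, we have $\sum_{I\in\Omega}w(I)(f(I)-\bar f)^2\le O(n^5)\,\cE(f)$.
\end{lemma}

\begin{proof}
For every $I\in\Omega$ and every typical $F$ we define a path of moves starting at $I$, and give it weight $w(I)\theta(F)$. Each path visits distinct states and makes at most $2n$ moves. The paths form two families.

\emph{Family A: $I\in\Omega_{(u,v)}$.} The multigraph $I+F$ contains a path $u=x_0,y_1,x_1,\dots,x_{k-1},y_k=v$ with $x_{i-1}y_i\in F$ for $i\le k$ and $x_iy_i\in I$ for $i<k$. For $i=1,\dots,k-1$ in turn, slide by adding $x_{i-1}y_i$ and deleting $x_iy_i$. Then add $x_{k-1}v$, which produces a perfect matching $J(I,F)$.

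Consider a state $M\in\Omega_{(x,v)}$. The paths that start at $M$ have total weight $w(M)$. If a path reaches $M$ by a slide that deletes $xy$, then
\[
I+F=M+M'+\{xy\}\quad\text{with }M'\in\Omega_{(u,y)} .
\]
For fixed $u$ and $y$, the matching $M'$ determines $I+F$, and then also $(I,F)$: the matching $I$ is forced on the path component, and equals $M$ on all other components. \cref{lem:load}, for the splitting $((x,v),(u,y),\{xy\})$ of $(u,v)$, bounds the weight of these paths by $38w(M)$. Summing over $u$ and $y$, the paths through $M$ have weight at most $39n^2w(M)$.

A perfect matching $M$ is visited only when $M=J(I,F)$. Then $I+F=M+M'$ with $M'\in\Omega_{(u,v)}$. For fixed $(u,v)$, again $M'$ determines $(I,F)$, since $I$ equals $M$ off the path component. \cref{lem:load}, for the splittings $(\emptyset,(u,v),\emptyset)$, gives
\begin{equation}
\sum_{(I,F):\,J(I,F)=M}w(I)\theta(F)\le38n^2\,w(M).
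\label{eq:landing}
\end{equation}

\emph{Family B: $I\in\Omega_\emptyset$.} Order the cycles of $I\triangle F$ by their least left vertex, and switch them one at a time. To switch a cycle with least left vertex $u$, delete the edge $uv\in I$, and then proceed along the rest of the cycle as in Family A. The path ends at $F$.

If it visits $M\in\Omega_{(x,v)}$, then the last move was a deletion of $xv$ or a slide that deleted some $xy$. Accordingly,
\[
I+F=M+M'+\{xv\}\ \text{ with }M'\in\Omega_\emptyset,
\qquad\text{or}\qquad
I+F=M+M'+\{uv,xy\}\ \text{ with }M'\in\Omega_{(u,y)},
\]
where $u\ne x$ and $y\ne v$. This gives at most $(n-1)^2+1\le n^2$ splittings of $\emptyset$. For each of them $M'$ determines $(I,F)$, as follows. The current cycle of $I+F$ is the one through $x$, and on it $I$ is the alternating class containing $xv$, respectively $uv$. On earlier cycles $M$ equals $F$, and on later cycles $M$ equals $I$. So by \cref{lem:load} the paths through $M$ have weight at most $38n^2w(M)$.

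If the path visits a perfect matching $M$, then $I+F=M+M'$ with $M'$ perfect. Now $(I,F)$ is determined by $M'$ and the number of cycles already switched, which takes at most $n$ values. So these paths have weight at most $38n\,w(M)$.

\emph{Combining the families.} In each family, the paths through any state $M$ have weight at most $39n^2w(M)$. Hence the paths using an adjacent pair $\{M,N\}$ have weight at most $39n^2\min(w(M),w(N))$. By Cauchy--Schwarz along each path, each family satisfies
\begin{equation}
\sum_{(I,F)}w(I)\theta(F)\,\big(f(I)-f(\text{last state of the path})\big)^2\le78n^3\,\cE(f).
\label{eq:paths}
\end{equation}
For Family B, Jensen's inequality turns this into
\[
P:=\sum_{I\in\Omega_\emptyset}w(I)(f(I)-\bar f)^2\le78n^3\,\cE(f).
\]
For near-perfect $I$, use $(f(I)-\bar f)^2\le2(f(I)-f(J))^2+2(f(J)-\bar f)^2$ with $J=J(I,F)$, and average over $F\sim\theta$. By \eqref{eq:paths} and \eqref{eq:landing}, the near-perfect matchings contribute at most $156n^3\cE(f)+76n^2P=O(n^5)\cE(f)$.
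\end{proof}

Rough estimates of $Z_S$ and $T_S$ are therefore enough to estimate any deviation accurately.

\begin{lemma}
\label{lem:estimate}
Suppose we are given the centers and, for every pattern $S$, rationals $\hat Z_S$ within a factor $2$ of $Z_S$ and $\hat T_S$ within a factor $4$ of $T_S$. Let $S$ be a pattern, let $\gamma\in(0,1)$, and let $\phi$ be a polynomial-time computable function on $\Omega_S$ with $|\phi|\le h$. Then with high probability we can estimate $\E_{\mu_S}\phi$ to additive error $\gamma T_S$, in time polynomial in $1/\gamma$ and the length of the given data.
\end{lemma}

\begin{proof}
For a matching $M$ with pattern $S'$, let
\[
g(M)=\big(1+h(M)/\hat T_{S'}\big)^{-1},\qquad \hat w(M)=\frac{a(M)}{\hat Z_{S'}\,g(M)} .
\]
Then $w/8\le\hat w\le8w$. So $\hat W=\sum_M\hat w(M)$ is at most $16(n^2+1)\le20n^2$. Let $\pi=\hat w/\hat W$.

Run the Metropolis chain that stays put with probability $1/2$, and otherwise proposes the move given by a uniformly random edge and accepts it with probability $\min(1,\hat w(N)/\hat w(M))$, where $M$ is the current state and $N$ the proposed one. It is reversible for $\pi$, and its Dirichlet form is at least $\cE(f)/(16n^2\hat W)$. The variance of $f$ under $\pi$ is at most $(8/\hat W)\sum_Iw(I)(f(I)-\bar f)^2$. By \cref{lem:poincare} the spectral gap is $\Omega(n^{-7})$. Moreover $\pi(M)\ge\mu_{S'}(M)/(160n^2)$, so $\log(1/\min\pi)$ is polynomial in the input length. The standard mixing bound for lazy reversible chains~\cite{S92} lets us sample from $\pi$ in polynomial time.

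Put $q=Z_S/(\hat Z_S\hat W)\ge1/(40n^2)$. On $\Omega_S$ we have $\pi g=q\mu_S$. Thus
\[
A:=\E_\pi[\one_{\Omega_S}\,g\,\phi]=q\E_{\mu_S}\phi,\qquad B:=\E_\pi[\one_{\Omega_S}\,g]=q .
\]
The first random variable is at most $\hat T_S$ in absolute value, and the second is at most $1$. By Hoeffding's inequality, averages $\hat A,\hat B$ of polynomially many samples satisfy $|\hat A-A|\le\gamma q\hat T_S/10$ and $|\hat B-B|\le\gamma q/10$ with high probability. Since $|A/B|\le R_S\le T_S$ and $\hat T_S\le4T_S$,
\[
\left|\frac{\hat A}{\hat B}-\frac AB\right|\le\frac{|\hat A-A|+|A/B|\,|\hat B-B|}{\hat B}\le\frac{\gamma(\hat T_S+T_S)}{9}\le\gamma T_S .\qedhere
\]
\end{proof}

\subsection{Learning the Scales}

The scales are learned by annealing, like the hole weights in~\cite{JSV04}. Here the edge weights stay fixed and only the threshold $\tau$ changes.

\begin{lemma}
\label{lem:matching_estimator}
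The perfect matchings of $K_{n,n}$ have a deviation estimator.
\end{lemma}

\begin{proof}
Apply \cref{lem:oracle} to $K_{n,n}$ with the vertices of $S$ deleted, to obtain $\hat Z_S$ for every $S$ and a center $c_S$ for every $S\ne\emptyset$. These are never changed, so neither are the $R_S$.

We let $\tau$ run through $1,1/2,1/4,\dots,\eta$, and maintain that each $\hat T_S$ is within a factor $4$ of $T_S$. At $\tau=1$ we have $1\le T_S\le3$, so we can take $\hat T_S=2$.

Given such estimates, apply \cref{lem:estimate} with $\phi=h$ to find, for every $S$, a number $\hat R_S$ with $|\hat R_S-R_S|\le T_S/8$. Since $T_\emptyset\le2T_S$, the number $\hat R_S+\hat R_\emptyset+\tau$ is within $3T_S/8$ of $T_S$. Round it up to a multiple of $\tau/8$, which keeps its bit length small, and call the result $\hat T_S$. It lies in $[5T_S/8,\,3T_S/2]$. Halving $\tau$ decreases $T_S$ by a factor of at most $2$, so the invariant holds for the next threshold.

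Once $\tau=\eta$, apply \cref{lem:estimate} to $S=\emptyset$ and the given $\phi$, with accuracy $\gamma/2$. The error is at most $\gamma T_\emptyset/2\le\gamma(R_\emptyset+\eta)$. In total there are $O(n^2\log(2/\eta))$ calls to \cref{lem:estimate}.
\end{proof}

\section{Estimating Deviations of Matroid Bases}
\label{sec:matroids}

For matroids we can list a polynomial number of events that account for all deviations, and sample conditionally on each. The samples are then combined in the manner of Karp, Luby and Madras~\cite{KLM89}.

Fix positive weights $a$, and number the elements $1,\dots,m$ so that $\ell_1\le\dots\le\ell_m$. For $1\le k<m$ define
\[
A_k=\{k+1,\dots,m\},\qquad N_k(B)=|B\cap A_k|,\qquad g_k=\ell_{k+1}-\ell_k .
\]
Every basis satisfies $\ell(B)=r\ell_1+\sum_kg_kN_k(B)$. Let $p_{k,j}=\Pr_{\mu_a}[N_k=j]$, and call $(k,j)$ \emph{feasible} if $p_{k,j}>0$. There are $K\le m(r+1)$ feasible pairs, and \cref{lem:matroidfacts} lists them. Put
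\[
s(B)=\sum_{k=1}^{m-1}\frac1{p_{k,N_k(B)}},\qquad\text{so that}\qquad s(B)\ge1\quad\text{and}\quad\E_{\mu_a}s=K .
\]

\begin{lemma}
\label{lem:dominate}
For any real $c$, let $R=\E_{\mu_a}\rho(\ell(B)-c)$. Then $\rho(\ell(B)-c)\le9r^2KR\,s(B)$ for every basis $B$.
\end{lemma}

\begin{proof}
Let $j_k$ maximize $p_{k,j}$, and let $(k,j)$ be feasible with $j\ne j_k$. Then $p_{k,j}\le1/2$. Take $B\sim\mu_a$, and let $B'$ be the next state of the down-up walk. By \cref{lem:matroidfacts}, $N_k(B')\ne N_k(B)$ with probability at least $p_{k,j}/(2r)$. In this event an element of $A_k$ is exchanged with one outside $A_k$, so $|\ell(B)-\ell(B')|\ge g_k$. As $B'$ also has law $\mu_a$,
\[
\frac{p_{k,j}}{2r}\,\rho(g_k)\le\E\rho(\ell(B)-\ell(B'))\le2R .
\]
Let $c_0=r\ell_1+\sum_kg_kj_k$. By subadditivity, every basis satisfies
\[
\rho(\ell(B)-c_0)\le\sum_{k:\,N_k(B)\ne j_k}r\,\rho(g_k)\le4r^2R\,s(B).
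\]
Taking expectations gives $\rho(c_0-c)\le\E\rho(\ell(B)-c_0)+R\le(4r^2K+1)R$. Add the last two bounds and use $s(B)\ge1$.
\end{proof}

\begin{lemma}
\label{lem:conditional}
For every feasible $(k,j)$, in polynomial time and with high probability, we can sample from $\mu_a$ conditioned on $N_k=j$ and estimate $p_{k,j}$ within a factor $1\pm\gamma$.
\end{lemma}

\begin{proof}
Let $a^t$ be $a$ with the weights in $A_k$ multiplied by $t>0$. Under $\mu_{a^t}$ the probability of $N_k=i$ is proportional to $p_{k,i}t^i$, and the law conditioned on $N_k=j$ does not depend on $t$.

By log-concavity, $j$ is a most likely value for some $t_0$. We can take $t_0=p_{k,j}/p_{k,j+1}$ if $(k,j+1)$ is feasible, $t_0=p_{k,j-1}/p_{k,j}$ if only $(k,j-1)$ is, and $t_0=1$ if neither is. In each case $|\log t_0|$ is polynomially bounded. Changing $t$ by a factor of at most $1+1/r$ changes all probabilities by a factor less than $3$. So among polynomially many integer powers $t$ of $1+1/r$, one has $\Pr_{\mu_{a^t}}[N_k=j]\ge1/(3(r+1))$.

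Sampling at each of these values finds a $t$ for which this probability is $\Omega(1/r)$. Rejection sampling then gives the conditional samples. Finally $p_{k,j}=t^{-j}\,(Z_{a^t}/Z_a)\Pr_{\mu_{a^t}}[N_k=j]$, and \cref{lem:oracle} lets us estimate each factor.
\end{proof}

\begin{lemma}
\label{lem:matroid_estimator}
The bases of a matroid have a deviation estimator.
\end{lemma}

\begin{proof}
Estimate every feasible $p_{k,j}$ within a factor $1\pm\gamma/10$, and let $\hat s$ be $s$ computed from these estimates. Then $|s/\hat s-1|\le\gamma/10$. We have
\[
\sum_{(k,j)\text{ feasible}}\E_{\mu_a}\left[\frac{\phi(B)}{\hat s(B)}\ \middle|\ N_k(B)=j\right]=\E_{\mu_a}\left[\phi(B)\frac{s(B)}{\hat s(B)}\right],
\]
and the right side is within $\gamma R/10$ of $\E_{\mu_a}\phi$. By \cref{lem:dominate}, $|\phi/\hat s|\le10r^2KR$. So $\poly(m,1/\gamma)$ conditional samples, a number that does not depend on $R$, estimate each of the $K$ terms on the left to within $\gamma R/(2K)$ with high probability. The total error is at most $\gamma R$.
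\end{proof}

\section{Algorithm and Analysis}
\label{sec:algorithm}

It remains to evaluate \eqref{eq:tv} with a deviation estimator. For positive weights and any real $c$, define
\[
\alpha=\E_{\mu_a}\big(1-e^{\ell(M)-c}\big)_+,\qquad
\beta=\E_{\mu_b}\big(1-e^{c-\ell(M)}\big)_+,\qquad
\psi_z(t)=(1-e^{t-z})_+ .
\]
The first part of the next lemma is Bennett's acceptance ratio identity~\cite{B76}. It expresses $z^*$ through two quantities that are $O(d)$ when $c$ is a center for both distributions. The second part shows that the integrand of \eqref{eq:tv} is a constant plus a deviation.

\begin{lemma}
\label{lem:identity}
We have $e^{z^*}=e^c(1-\alpha)/(1-\beta)$. Moreover, for all real $z,z',t$,
\[
|\psi_z(t)-\psi_z(c)|\le\rho(t-c)\qquad\text{and}\qquad|\psi_z(t)-\psi_{z'}(t)|\le|z-z'| .
\]
\end{lemma}

\begin{proof}
Changing measure from $\mu_b$ to $\mu_a$,
\[
1-\beta=\E_{\mu_a}\big[e^{\ell(M)-z^*}\min(1,e^{c-\ell(M)})\big]=e^{c-z^*}\E_{\mu_a}\min(e^{\ell(M)-c},1)=e^{c-z^*}(1-\alpha).
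\]
The function $x\mapsto\min(1,e^x)$ is at most $1$, and its logarithm is $1$-Lipschitz. So its values at $x$ and $x'$ differ by at most $\rho(x-x')\le|x-x'|$. Both inequalities follow, since $\psi_z(t)=1-\min(1,e^{t-z})$.
\end{proof}

The algorithm for positive weights is given in \cref{fig:alg}. Its first step is the additive estimator of~\cite{BGMV20,FLY25}, which suffices when the distance is large.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
$\textsc{ApproxDistance}(a,b,\eps,\eta)$: the weights $a,b$ are positive, and $\eta<1$ is a power of two. Let $\ell_e=\log(b_e/a_e)$. All calls to the deviation estimator use $\gamma=\eps/200$ and $\eta$.
\begin{enumerate}
\item Use \cref{lem:oracle} to find $z$ with $|z-z^*|\le\eps/2000$, and estimate $\E_{\mu_a}\psi_z(\ell(M))$ to additive error $\eps/2000$ by sampling. If the estimate is at least $1/50$, return it.
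\item Sample from $\mu_a$ to find $c$ such that $\ell(M)\ge c$ and $\ell(M)\le c$ each have probability at least $1/3$.
\item Obtain estimates $\hat\alpha$ of $\alpha$ and $\hat\beta$ of $\beta$ from the deviation estimator, run with center $c$ and with weights $a$ and $b$ respectively.
\item Set $\hat z=c+\log\big((1-\hat\alpha)/(1-\hat\beta)\big)$.
\item Run the deviation estimator with weights $a$ and center $c$ on $\phi(M)=\psi_{\hat z}(\ell(M))-\psi_{\hat z}(c)$. Return its output plus $\psi_{\hat z}(c)$.
\end{enumerate}
\end{minipage}}
\caption{Approximating the TV distance with a deviation estimator.}
\label{fig:alg}
\end{figure}

\begin{lemma}
\label{lem:helper}
If $\cF$ has a deviation estimator, then $\textsc{ApproxDistance}$ runs in time polynomial in the input length, $1/\eps$ and $\log(1/\eta)$. With high probability its output $\hat d$ satisfies $|\hat d-d|\le\eps d/4+\eps\eta/40$.
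\end{lemma}

\begin{proof}
By \eqref{eq:tv} and \cref{lem:identity}, the estimate in Step 1 is within $\eps/1000$ of $d$. If it is returned, then $d\ge0.019$ and the error is at most $\eps d/4$.

Otherwise $d\le1/40$. As $1/3-1/40>1/4$, the number $c$ from Step 2 is a center under both $\mu_a$ and $\mu_b$. The functions in Step 3 are bounded in absolute value by $\rho(\ell(M)-c)$, and by \cref{lem:identity} so is the one in Step 5. By \cref{lem:small}, each of the three calls has error at most
\[
\xi:=\gamma(10d+\eta)\le1/4 .
\]
\cref{lem:small} also gives $\alpha,\beta\le10d\le1/4$, so $\hat\alpha,\hat\beta\le1/2$. The function $\log(1-x)$ is $2$-Lipschitz for $x\le1/2$. Hence \cref{lem:identity} gives $|\hat z-z^*|\le4\xi$, and then
\[
\Big|\E_{\mu_a}\psi_{\hat z}(\ell(M))-d\Big|\le4\xi .
\]
Step 5 estimates this expectation to within $\xi$. The total error is at most $5\xi=\eps d/4+\eps\eta/40$. The running time is that of three calls to the deviation estimator and polynomially many calls to \cref{lem:oracle}.
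\end{proof}

\begin{proof}[Proof of \cref{thm:main,thm:matroid}]
Both families have deviation estimators, by \cref{lem:matching_estimator,lem:matroid_estimator}. We need to remove the additive error and allow zero weights.

All members of $\cF$ have $r$ elements, so clearing denominators does not change the distributions. Assume then that the weights are integers in $\{0,\dots,W\}$, and put $H=2^{|E|}W^r$, so that $1\le Z_a,Z_b\le H$. The true distance
\[
d_0=\frac1{2Z_aZ_b}\sum_{M\in\cF}|a(M)Z_b-b(M)Z_a|
\]
is either $0$ or at least $1/(2H^2)$. Let $\eta$ be the largest power of two that is at most $1/(8H^2)$. Then $d_0=0$ or $d_0\ge4\eta$, and $\log(1/\eta)$ is polynomial in the input length.

Replace each zero weight by $\zeta=\eps\eta/(8H)$. This leaves the positive values of $a(M)$ and $b(M)$ unchanged, and adds at most $\zeta H$ to each partition function. So each distribution moves by at most $\zeta H$, and the new distance $d$ satisfies $|d-d_0|\le\eps\eta/4$.

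Run $\textsc{ApproxDistance}$ on the new weights. By \cref{lem:helper}, with high probability
\[
|\hat d-d_0|\le\frac\eps4\Big(d_0+\frac{\eps\eta}4\Big)+\frac{\eps\eta}{40}+\frac{\eps\eta}4\le\frac{\eps d_0}4+\frac{\eps\eta}2 .
\]
Output $0$ if $\hat d<\eta$, and $\hat d$ otherwise. If $d_0=0$, then $\hat d\le\eta/2$ and the output is $0$. If $d_0\ge4\eta$, then $\hat d\ge3d_0/4-\eta/2>\eta$, and the output has error at most $3\eps d_0/8$.
\end{proof}

\end{document}
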